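\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fram}{\mathfrak{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
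\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Summability of interior Kasparov products]{Summability and dimension spectrum of interior Kasparov products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how summability and zeta functions behave under the unbounded interior Kasparov product. Let $D$ be a regular product of an unbounded Kasparov $A$--$C(M)$ cycle $S$ with the Dirac operator of a closed manifold $M$ of dimension $q$, where $A$ is an arbitrary unital $C^*$-algebra. Then $D$ is $(p+q)$-summable if and only if $S$ is $p$-summable, and this can be tested on a single fiber. The zeta functions of $D$ continue meromorphically if and only if the $C(M)$-valued zeta functions of $S$ do; the poles are translated by $q$, and the residues of $D$ are integrals of those of $S$. Over an arbitrary, possibly noncommutative base we prove additivity of summability under a domain condition. Without such hypotheses additivity fails, even for $K$-homology classes over the given smooth algebra. This answers questions of Stern and van Suijlekom.
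\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An unbounded Kasparov cycle over a commutative algebra is a continuous family of spectral triples. Its interior product with a spectral triple on the parameter space plays the role of the total space of a fibration. One expects the dimension of the total space to be the sum of those of base and fiber, and integration over it to be an iterated integral.

Stern and van Suijlekom \cite{SvS} gave these expectations a precise meaning by introducing Schatten classes, summability and zeta functions for Hilbert $C(X)$-modules. They proved additivity for the exterior product and in several geometric examples. They left open the general behavior of summability under the interior product, the meromorphic continuation of their zeta functions, and the study of the residues. We settle these questions for regular products over a manifold. We also prove additivity over an arbitrary base under a domain condition, and show that it is false unconditionally.

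\subsubsection*{Dimension}

Let $(E,S)$ be an unbounded Kasparov $A$--$C(M)$ cycle with a connection $\nabla$, where $M$ is a closed connected manifold of dimension $q$. Let $D$ be the tensor sum of $S$ with the Dirac operator of $M$. We assume that $D$ is regular in the sense of Connes and Moscovici \cite{CM} and that its smooth vectors form the domain of the connection (Definition~\ref{def:regular}). The fibers are arbitrary spectral triples, and the curvature of $\nabla$ may be unbounded, as it already is for Riemannian submersions.

Write $N_T(\Lambda)$ for the number of eigenvalues of $T$ in $[-\Lambda,\Lambda]$. Theorem~\ref{thm:count} states that
\[
C^{-1}\Lambda^{q}\,N_{S_x}(\Lambda/C)\;\le\;N_D(\Lambda)\;\le\;C\Lambda^{q}\,N_{S_x}(C\Lambda)
\]
for all large $\Lambda$ and \emph{every} $x\in M$. Thus dimension is exactly additive. Moreover, the continuity of the fiberwise Schatten norms, which is part of the definition in \cite{SvS}, holds as soon as one of these norms is finite.

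\subsubsection*{Zeta functions}

Theorem~\ref{thm:zeta} identifies the singularities of the zeta functions of $D$ with those of the $C(M)$-valued zeta functions of $S$, on the whole complex plane. One family continues meromorphically if and only if the other does, and the dimension spectra differ by translation by $q$. This is a necessary and sufficient criterion for the continuation asked for in \cite[Section 4.2]{SvS}. At the leading pole we obtain a Fubini formula for the noncommutative integral (Corollary~\ref{cor:fubini}). Continuation on each fiber separately is not enough; see Section~\ref{sec:moving}.

\subsubsection*{Other bases}

For an arbitrary spectral triple on an arbitrary $C^*$-algebra, Theorem~\ref{thm:general} shows that the product of a $p$-summable cycle and a $q$-summable triple is $(p+q)$-summable if a frame respects the domain of the product. This applies to the products of Kaad and Lesch \cite{KL}. We have no converse and no statement about zeta functions in that generality. Theorem~\ref{thm:counter} gives a finitely summable cycle over the two-sphere whose product with the Dirac operator has no finitely summable representative over the given smooth algebra.

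\subsubsection*{Method and earlier work}

The constructive Kasparov product is developed in \cite{Ku,Me,KL,vdD}, and Riemannian submersions were described in this language in \cite{KvS}. When the fibers are manifolds, heat kernels of families can be studied in local coordinates, as in \cite{Bi}. A Fubini theorem for exterior products of spectral triples is proved in \cite{SZ}. For the related question of which classes have finitely summable representatives, see \cite{DGL}.

In our setting the fibers have no coordinates and no symbol calculus. We restrict $e^{-tD^2}$ to the diagonal of the base and show that the result satisfies an ordinary differential equation in $t$, whose leading part is the heat equation of $S_x$. Solving it gives Theorem~\ref{thm:heat}, from which both results on regular products follow. The use of commutators with coordinate functions is adapted from Higson's proof of meromorphic continuation for elliptic operators \cite{Hi1}. Conjugation by $e^{i\tau f}$ is the classical way to detect symbols, and is used for spectral triples by Connes in \cite{Co2}.

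\section{Preliminaries}

We fix our conventions on summable cycles and on operators of finite order, and then describe the products to be studied. All $C^*$-algebras are unital and all Hilbert modules are countably generated. The letter $C$ denotes a constant that may change from line to line.

\subsection{Summable Kasparov cycles}

An unbounded Kasparov $A$--$B$ cycle $(E,S)$ consists of a Hilbert $B$-module $E$ with a unital action of $A$, and a regular self-adjoint operator $S$ with compact resolvent that has bounded commutators with a dense $*$-subalgebra $\cA\subset A$ \cite{BJ}. If $B=C(X)$, it localizes to operators $S_x$ on Hilbert spaces $E_x$.

\begin{definition}[\cite{SvS}]
Let $p>0$. A cycle over $C(X)$ is \emph{$p$-summable} if $x\mapsto\tr(1+S_x^2)^{-p/2}$ is finite and continuous.
\end{definition}

We use three facts from \cite{SvS}. The adjointable operators $T$ for which $\tr|T_x|$ is finite and continuous form a two-sided ideal $\cL^1(E)$, on which the fiberwise trace takes values in $C(X)$. A positive $T$ lies in $\cL^1(E)$ if and only if $\sum_i\langle\fram_i,T\fram_i\rangle$ converges in norm for one, equivalently every, frame $\fram$. Finally, the decreasingly ordered eigenvalues of a positive compact operator on $E$ are continuous on $X$.

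\subsection{Operators of finite order}

Let $D$ be a self-adjoint operator with compact resolvent on a Hilbert space $H$. Put $\|\xi\|_{s,\Lambda}=\|(\Lambda^2+D^2)^{s/2}\xi\|$ for $\Lambda\ge1$. Let $H^s$ be the Sobolev space with norm $\|\xi\|_s=\|\xi\|_{s,1}$, and let $H^\infty=\bigcap_sH^s$. An operator on $H^\infty$ belongs to $\op^r$ if it is bounded $H^{s+r}\to H^s$ for all real $s$. It belongs to $\OP^r$ if $\ad^n(P)\in\op^{r+n}$ for all $n\ge0$, where $\ad=[D^2,\cdot\,]$. Regularity of a spectral triple means that $a,[D,a]\in\OP^0$ for all $a$ in its algebra \cite{CM,Hi2}.

Let $\Pi_l$ be the spectral projection for $2^l\le(1+D^2)^{1/2}<2^{l+1}$. By the Schur test, $P\in\op^r$ if and only if
\begin{equation}\label{eq:blocks}
\|\Pi_kP\Pi_l\|\le C_n\,2^{lr-n|k-l|}\qquad\text{for all }n .
\end{equation}
If $P\in\op^r$ with $r\ge0$, then, uniformly in $\Lambda\geq1$,
\begin{equation}\label{eq:param}
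\|P\xi\|_{s,\Lambda}\le C_s\|\xi\|_{s+r,\Lambda}.
\end{equation}
For $s\ge0$ this holds because $\|\xi\|_{s,\Lambda}$ is comparable to $\|\xi\|_s+\Lambda^s\|\xi\|$. For other $s$ it follows by duality and interpolation.

The next lemma is a form of the commutator theorem \cite{FL}.

\begin{lemma}\label{lem:groups}
A skew-symmetric $L\in\OP^1$ is essentially skew-adjoint on $H^\infty$. The group $e^{sL}$ acts smoothly on $H^\infty$, and its norm on $H^k$ is at most $e^{C_k|s|}$.
\end{lemma}

\begin{proof}
We have $[(1+D^2)^k,L]\in\op^{2k}$. Compress $L$ to a finite-dimensional spectral subspace of $D$. The solutions of the compressed equation $\dot\xi=L\xi$ satisfy $|\frac{d}{ds}\|\xi\|_k^2|\le 2C_k\|\xi\|_k^2$, with $C_k$ independent of the subspace. By compactness of the inclusions $H^{k+1}\subset H^k$, a subsequence converges to a solution in $H^\infty$ with the same bounds. Solutions have constant norm, so they are unique and form a unitary group. Being dense and invariant, $H^\infty$ is a core for its generator.
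\end{proof}

\subsection{Regular products}\label{sec:setup}

Let $M$ be a closed connected Riemannian spin$^c$ manifold of dimension $q\ge1$, and let $(E,S)$ be a nonzero $A$--$C(M)$ cycle with a Hermitian connection. To treat all parities at once, we absorb the spinor bundle of $M$ into $E$, taking two copies if both factors are odd, and insert the usual gradings. This multiplies all multiplicities of $|S_x|$ by one constant. From now on traces over $E_x$ include the spinor factor. We are left with the following data:
\begin{itemize}
\item a dense $C^\infty(M)$-submodule $\cE\subset\dom S$, preserved by $S$ and $\cA$, on which the inner product $(\cdot|\cdot)$ is smooth;
\item a self-adjoint Clifford action of vector fields on $\cE$, with $c(X)^2=|X|^2$, that commutes with $\cA$ and anticommutes with $S$;
\item a Hermitian connection $\nabla$ on $\cE$ with $[\nabla_X,c(Y)]=c(\nabla_XY)$.
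\end{itemize}
On $H=E\otimes_{C(M)}L^2(M)$ we consider the tensor sum
\[
D=S-i\sum_{j}c(e_j)\nabla_{e_j}+R ,
\]
where $(e_j)$ is a local orthonormal frame. Here $R$ is a bounded self-adjoint $C^\infty(M)$-linear operator on $\cE$. It may be zero; we include it to allow for the curvature term in \cite{KvS}.

\begin{definition}\label{def:regular}
We call $D$ a \emph{regular product} if it is essentially self-adjoint on $\cE$ with compact resolvent, $H^\infty=\cE$, and the operators $a$, $[D,a]$, $f$, $c(X)$ and $R$ belong to $\OP^0$ for all $a\in\cA$, $f\in C^\infty(M)$ and vector fields $X$.
\end{definition}

A criterion in terms of $S$ and $\nabla$ is given in Proposition~\ref{prop:criterion}.

\section{The heat kernel of a regular product}

Throughout this section and the next, $D$ is a regular product. Our aim is to compare $K_t=e^{-tD^2}$ with the heat operators $e^{-tS_x^2}$ of the fibers, to all orders in $t$. No summability is assumed.

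Fix an isometric embedding $y\colon M\to\R^N$, and put $X_\alpha=\grad y_\alpha$ and $\nabla_\alpha=\nabla_{X_\alpha}$. Then $X=\sum_\alpha(Xy_\alpha)X_\alpha$ for every vector field $X$, and $\sum_\alpha X_\alpha y_\alpha=q$.

\subsection{Differential operators and their orders}

Since $S$ anticommutes with $c(X)$,
\[
\{D,c(X)\}=-2i\nabla_X-i\sum_jc(e_j)c(\nabla_{e_j}X)+\{R,c(X)\}.
\]
It follows that $\nabla_X\in\OP^1$, and then that $S\in\OP^1$. From $[D,f]=-ic(\grad f)$ we also get, with $\Delta=\dvg\grad$,
\begin{equation}\label{eq:D2f}
[D^2,f]=-2\nabla_{\grad f}-\Delta f-i\{R,c(\grad f)\}.
\end{equation}

\begin{definition}
Let $\cD$ be the $*$-algebra of operators on $\cE$ generated by $\cA$, $C^\infty(M)$, $R$, $S$ and all $c(X)$ and $\nabla_X$. The \emph{vertical} operators form the commutant $\cV$ of $C^\infty(M)$ in $\cD$. For integers $m\ge0$ put
\[
\cD_m=\cD\cap\bigcap_{\epsilon>0}\op^{m+\epsilon},\qquad \cV_m=\cV\cap\cD_m,
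\]
and put $\cD_m=\cV_m=0$ for $m<0$.
\end{definition}

For $R=0$, the algebra $\cD$ is simply the one generated by $\cA$, $C^\infty(M)$ and $D$. Since $[\nabla_X,\cV]\subset\cV$, every element of $\cD$ is a sum of monomials $V\nabla_{Y_1}\cdots\nabla_{Y_j}$ with $V\in\cV$. We say that it has \emph{degree} at most $k$ if monomials with $j\le k$ suffice. A commutator with a function lowers the degree.

Regularity is a condition on commutators with $D^2$ only. It nevertheless controls the commutators with functions, with the connection and with $S^2$.

\begin{lemma}\label{lem:orders}
For $P\in\cD_m$ and $f\in C^\infty(M)$,
\[
[D^2,P]\in\cD_{m+1},\quad [P,f]\in\cD_{m-1},\quad [\nabla_X,P]\in\cD_m,\quad [S^2,P]\in\cD_{m+1}.
\]
Moreover, $D^2-S^2+\sum_\alpha\nabla_\alpha^2\in\cD_1$.
\end{lemma}

\begin{proof}
We have $P\in\OP^{m'}$ for some $m'$. Put $P_{kl}=\Pi_kP\Pi_l$. The Landau--Kolmogorov inequality $\|g'\|_\infty\le2\|g\|_\infty^{1-1/n}\|g^{(n)}\|_\infty^{1/n}$, applied to $g(s)=e^{isD^2}P_{kl}e^{-isD^2}$, gives
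\[
\|\ad(P_{kl})\|\le2\|P_{kl}\|^{1-1/n}\|\ad^n(P_{kl})\|^{1/n}.
\]
By \eqref{eq:blocks}, $\ad(P)\in\op^r$ for $r=(m+\epsilon)(1-1/n)+1+m'/n$. Taking $n$ large and $\epsilon$ small proves the first claim.

For the second, let $f$ be real and $P\in\op^r$ with $r\ge0$. Since
\[
e^{-i\tau f}De^{i\tau f}=D+\tau c(\grad f),
\]
the operators $e^{i\tau f}$ with $|\tau|\le\Lambda$ are uniformly bounded in the norm $\|\cdot\|_{s,\Lambda}$, for each $s\ge0$. (Expand the powers of the right-hand side for integer $s$, and interpolate.) Now
\[
e^{-i\tau f}Pe^{i\tau f}=P+i\tau[P,f]+\cdots
\]
is a polynomial in $\tau$. We bound it on $[-\Lambda,\Lambda]$ by \eqref{eq:param} and extract the linear coefficient:
\[
\Lambda\,\|[P,f]\xi\|_{s,\Lambda}\le C_s\|\xi\|_{s+r,\Lambda}\qquad(s\ge0).
\]
If $r<1$, take $s=0$ and $\Lambda\to\infty$ to get $[P,f]=0$. In general, take $\Lambda=2^l$ and $\xi$ in the range of $\Pi_l$. This gives \eqref{eq:blocks} for $[P,f]$, with exponent $r-1$, when $k\ge l$. The case $k\le l$ follows by passing to $P^*$. Hence $[P,f]\in\op^{r-1}$.

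The Jacobi identity
\[
[[D^2,f],P]=[[D^2,P],f]-[D^2,[P,f]]
\]
and \eqref{eq:D2f} give $[\nabla_\alpha,P]\in\cD_m$. The third claim follows by writing $\nabla_X=\sum_\alpha(Xy_\alpha)\nabla_\alpha$. In particular $[\nabla_\alpha,S]$ and $[\nabla_\alpha,\nabla_\beta]$ lie in $\cD_1$. Squaring $D=S-i\sum_\alpha c(X_\alpha)\nabla_\alpha+R$ therefore gives the last claim. Together with the first and third, it implies the fourth.
\end{proof}

\begin{remark}
The same proof, applied to $[D^2,S]\in\op^2$, shows that $[\nabla_X,S]\in\op^1$. So $\{S,D\}$ is positive modulo $\op^1$, and $D$ represents the Kasparov product by van den Dungen's version \cite{vdD} of Kucerovsky's criterion. We shall not need this fact.
\end{remark}

\subsection{Restriction to a fiber}

Let $\ev_x\colon\cE\to E_x$ be the localization map. A vertical operator $V$ satisfies $(V\xi|\eta)=(\xi|V^*\eta)$. It therefore induces a closable operator $V_x$ with $V_x\ev_x=\ev_xV$.

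\begin{lemma}\label{lem:sobolev}
For $0<t\le1$, $x\in M$ and $\xi\in\cE$,
\[
|\ev_x\xi|\le Ct^{-q/4}\|(1+tD^2)^{q/2}\xi\| .
\]
\end{lemma}

\begin{proof}
Put $h=(\xi|\xi)$. The embedding $W^{q,1}\subset L^\infty$, on balls of radius comparable to $\sqrt t$, gives
\[
\sup h\le C\sum_{j\le q}t^{(j-q)/2}\|\nabla^jh\|_{L^1}.
\]
The connection is Hermitian and $\nabla_X\in\op^1$, so $\|\nabla^jh\|_{L^1}\le C\sum_{i\le j}\|\xi\|_i\|\xi\|_{j-i}$. Finally, $t^{i/2}\|\xi\|_i\le\|(1+tD^2)^{q/2}\xi\|$ for $i\le q$.
\end{proof}

Thus $\ev_x$ extends to $H^q$ and has an adjoint $\ev_x^*\colon E_x\to H^{-q}$.

\begin{lemma}\label{lem:transport}
\leavevmode
\begin{enumerate}
\item For each $k$, the operators $e^{-uS^2}$ with $0\le u\le1$ are uniformly bounded on $H^k$.
\item For $x,z\in M$ there are a unitary $U$ on $H$ and a scalar multiple $\tau\colon E_z\to E_x$ of a unitary such that $\ev_xU=\tau\,\ev_z$. The norms of $\tau^{\pm1}$, and of $U$ on each $H^k$, are bounded independently of $x$ and $z$.
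\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:groups} to $iS$ and write $e^{-uS^2}$ as a Gaussian average of the operators $e^{isS}$.

For (2), let $X=\sum_\alpha a_\alpha X_\alpha$ with constants $|a_\alpha|\le1$, and let $\phi_s$ be its flow. Apply Lemma~\ref{lem:groups} to $L=\nabla_X+\frac12\dvg X$. The function $h_s=(e^{sL}\xi|e^{sL}\xi)$ satisfies $\dot h_s=Xh_s+(\dvg X)h_s$. Hence $h_s=J_s\cdot(h_0\circ\phi_s)$, where $J_s$ is the Jacobian of $\phi_s$. So $U=e^{L}$ has the required property for $z=\phi_1(x)$. These points $z$ fill a ball of fixed radius around $x$. As $M$ is compact and connected, a bounded number of such steps joins any two points.
\end{proof}

\begin{definition}
A continuous family $Y_t$, $0<t\le1$, of smoothing operators on $H$ has \emph{weight at most $w$} if
\[
\|(1+tD^2)^kY_t(1+tD^2)^k\|\le C_{k,\epsilon}\,t^{-w/2-\epsilon}\qquad\text{for all }k\text{ and all }\epsilon>0.
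\]
Its \emph{diagonal} is the family of operators $Y_t^\natural=(4\pi t)^{q/2}\,\ev_xY_t\,\ev_x^*$ on $E_x$.
\end{definition}

By Lemma~\ref{lem:sobolev}, $\|Y^\natural_t\|\le Ct^{-w/2-\epsilon}$ uniformly in $x$. The family $K_t$ has weight at most $0$, and $K_t^\natural$ is uniformly bounded. For $V\in\cV$ and $f\in C^\infty(M)$ we have
\begin{equation}\label{eq:natural}
(VY)^\natural=V_xY^\natural,\qquad [Y,f]^\natural=0 .
\end{equation}

Let $\cP_w$ be the space of finite sums $\sum_{j\in\mathbb Z}t^jP_j$ with $P_j\in\cD_{w+2j}$, and let $\cQ_w\subset\cP_w$ consist of those with vertical coefficients. By \eqref{eq:param}, multiplication on either side by an element of $\cP_w$ raises the weight by at most $w$. Taylor's formula for $s\mapsto K_sPK_{t-s}$ shows that, for $P\in\cD_m$,
\begin{equation}\label{eq:taylor}
K_tP-\sum_{j<n}\frac{(-t)^j}{j!}\ad^j(P)K_t\quad\text{has weight at most }m-n .
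\end{equation}
Indeed, the remainder is $t^n$ times an average of operators $K_s\ad^n(P)K_{t-s}$. Here $\ad^n(P)\in\cD_{m+n}$, and one of $s$ and $t-s$ is at least $t/2$.

\begin{lemma}\label{lem:initial}
For each $x$, the operators $K_t^\natural$ converge strongly to the identity of $E_x$ as $t\to0$.
\end{lemma}

\begin{proof}
Fix $\xi\in\cE$, and let $h_s$ be the scalar heat kernel of $M$ centered at $x$. By \eqref{eq:D2f},
\[
r_s:=(\partial_s+D^2)(h_s\xi)=h_sD^2\xi+\sum_\alpha(X_\alpha h_s)\eta_\alpha,
\]
where the $\eta_\alpha\in\cE$ do not depend on $s$. Since $h_s\xi\to\ev_x^*\ev_x\xi$ weakly as $s\to0$,
\[
h_t(x)\,\ev_x\xi-\ev_xK_t\,\ev_x^*\ev_x\xi=\int_0^t\ev_xK_{t-s}r_s\,ds .
\]
For $s\le t/2$, Lemma~\ref{lem:sobolev} gives $\|\ev_xK_{t-s}\ev_z^*\|\le Ct^{-q/2}$ for all $z$, while $\int_M|r_s|\le Cs^{-1/2}$. For $s\ge t/2$, the bounds $\|\nabla^jh_s\|_{L^2}\le Cs^{-q/4-j/2}$ give $\|(1+tD^2)^{q/2}r_s\|\le Ct^{-q/4-1/2}$, and we apply Lemma~\ref{lem:sobolev} directly. Altogether the integral is $O(t^{(1-q)/2})$. Since $(4\pi t)^{q/2}h_t(x)\to1$, we obtain convergence on the dense subspace $\ev_x\cE$. This suffices because $K^\natural_t$ is bounded.
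\end{proof}

\subsection{A differential equation on the diagonal}

On the diagonal, derivatives along the base can be exchanged for powers of $t$. Write $Y\sim_nY'$ if there is a family $Z$ of weight at most $-n$ such that $Y^\natural=Y'^\natural+Z^\natural$ for all $x$.

\begin{lemma}\label{lem:eliminate}
Let $n\geq 0$.
\begin{enumerate}
\item For $Q\in\cD_{m-1}$ there is $Q'\in\cP_{m-1}$ with
\[
Q\nabla_\alpha K\sim_n\Bigl(-\frac1{2t}[Q,y_\alpha]+Q'\Bigr)K .
\]
\item For $P\in\cP_w$ there is $V\in\cQ_w$ with $PK\sim_nVK$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:taylor} and \eqref{eq:D2f}, the commutator $[K,y_\alpha]$ lies in $(2t\nabla_\alpha+\cP_{-2})K$, up to a remainder whose weight can be made as low as we like. By \eqref{eq:natural}, the diagonal of
\[
[QK,y_\alpha]=[Q,y_\alpha]K+Q[K,y_\alpha]
\]
vanishes. Dividing by $2t$ gives (1).

We prove (2) by induction on $w$, and for fixed $w$ by induction on the degree. For $w\le-n$ take $V=0$; in degree zero take $V=P$. It remains to treat $t^jP_0$, where $P_0\in\cD_m$ has degree at most $k\ge1$ and $m=w+2j$. Euler's identity, checked on monomials, shows that
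\[
P_0-\frac1k\sum_\alpha[P_0,y_\alpha]\nabla_\alpha
\]
has degree less than $k$. It lies in $\cD_m$ by Lemma~\ref{lem:orders}. Now apply (1) with $Q=[P_0,y_\alpha]$, with $n$ increased to allow for the factor $t^j$. This replaces $t^jQ\nabla_\alpha$ by an element of $\cP_w$ of degree less than $k$ plus an element of $\cP_{w-1}$. The induction hypotheses apply to all these terms.
\end{proof}

We can now compare the two heat kernels, in both directions.

\begin{theorem}\label{thm:heat}
Let $k,n\ge0$. In the following statements $\rho$ denotes a remainder with $\|(1+tS_x^2)^k\rho\|\le Ct^n$, uniformly in $x\in M$ and $0<t\le1$.
\begin{enumerate}
\item For $V\in\cQ_w$ there is $V'\in V+\cQ_{w-1}$ such that
\[
V_xe^{-tS_x^2}=(V'K)^\natural+\rho .
\]
\item For $P\in\cP_w$ there is $V\in\cQ_w$ such that
\[
(PK)^\natural=V_xe^{-tS_x^2}+\rho .
\]
If $P\in\cQ_w$, we can take $V\in P+\cQ_{w-1}$.
\end{enumerate}
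In particular, $\sup_x\|K_t^\natural-e^{-tS_x^2}\|\to0$ as $t\to0$.
\end{theorem}

\begin{proof}
Let $\nu$ be a large integer. Lemma~\ref{lem:eliminate}(1) with $Q=\nabla_\alpha$ shows that $\sum_\alpha\nabla_\alpha^2K$ is equivalent under $\sim_\nu$ to an element of $(-\frac q{2t}+\cP_1)K$. We have
\[
\partial_tK^\natural=\frac q{2t}K^\natural-(D^2K)^\natural,\qquad D^2\in S^2-\sum_\alpha\nabla_\alpha^2+\cD_1 .
\]
The two terms $q/2t$ cancel. By Lemma~\ref{lem:eliminate}(2), there are therefore $W\in\cQ_1$ and a family $Z_0$ of weight at most $-\nu$ with
\begin{equation}\label{eq:ode}
\partial_tK^\natural=(W_x-S_x^2)K^\natural+Z_0^\natural .
\end{equation}

Elements of $\cQ_w$ with $w\le1$ contain no negative powers of $t$, and integration from $0$ to $t$ maps them into $\cQ_{w-2}$. By Lemma~\ref{lem:orders}, the map $B\mapsto\int_0^t([S^2,B]+BW)\,dt$ sends $\cQ_w$ into $\cQ_{w-1}$ for $w\le0$. A finite Neumann series then gives $B\in1+\cQ_{-1}$ with
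\[
\partial_tB+[S^2,B]+BW\in\cQ_{-\nu}.
\]
Together with \eqref{eq:ode} this yields
\[
(\partial_t+S_x^2)(BK)^\natural=Z^\natural
\]
for a family $Z$ of weight at most $-\nu$. By Lemma~\ref{lem:initial}, $(BK)^\natural\to1$ strongly as $t\to0$. So Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
e^{-tS_x^2}=(BK)_t^\natural-\int_0^t(4\pi s)^{q/2}\,\ev_x\,e^{-(t-s)S^2}Z_s\,\ev_x^*\,ds .
\end{equation}
By Lemma~\ref{lem:transport}(1), the family $s\mapsto e^{-(t-s)S^2}Z_s$ has weight at most $-\nu$, uniformly in $t$. As $\nu$ is arbitrary, $e^{-tS_x^2}$ maps $E_x$ into $\ev_xH^l$ for every $l$, so that all vertical operators can be applied to it. An element of $\cV_m$ applied to the integrand in \eqref{eq:duhamel} gives $O(s^{(\nu-m)/2-\epsilon})$. Apply $(1+tS^2)^kV$ to \eqref{eq:duhamel}, and choose $\nu$ large in terms of $V$, $k$ and $n$. This proves (1), with $V'=VB$.

For (2), Lemma~\ref{lem:eliminate}(2) reduces us to the case $P\in\cQ_w$. By (1),
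\[
(PK)^\natural=P_xe^{-tS_x^2}+(P_1K)^\natural+\rho\qquad\text{with }P_1\in\cQ_{w-1}.
\]
Repeat this with $P_1$. After finitely many steps the last term has weight below $-2n$ and can be absorbed in $\rho$. The final assertion is (1) with $V=1$.
\end{proof}

\section{Additivity of dimension}

\subsection{Eigenvalues and summability}

The leading term of Theorem~\ref{thm:heat} already determines the growth of the spectrum.

\begin{theorem}\label{thm:count}
Let $D$ be a regular product. There are constants $C$ and $\Lambda_0$ such that
\begin{equation}\label{eq:count}
C^{-1}\Lambda^{q}\,N_{S_x}(\Lambda/C)\le N_D(\Lambda)\le C\Lambda^{q}\,N_{S_x}(C\Lambda)
\end{equation}
for all $x\in M$ and $\Lambda\ge\Lambda_0$. For $p>0$ the following are equivalent:
\begin{enumerate}
\item $D$ is $(p+q)$-summable;
\item $S_x$ is $p$-summable for some $x\in M$;
\item the cycle $(E,S)$ is $p$-summable.
\end{enumerate}
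\end{theorem}

\begin{proof}
Let $\chi_\Lambda$ be the indicator function of $[-\Lambda,\Lambda]$, and put
\[
T_x(\Lambda)=\Lambda^{-q}\,\ev_x\chi_\Lambda(D)\,\ev_x^* .
\]
Then $\|T_x(\Lambda)\|\le C$ by Lemma~\ref{lem:sobolev}, and $\int_M\tr T_x(\Lambda)\,dx=\Lambda^{-q}N_D(\Lambda)$.

Let $x,z\in M$, take $U$ and $\tau$ from Lemma~\ref{lem:transport}, and put $t=\Lambda^{-2}$. For $\kappa\ge1$,
\[
UK_tU^*\le C(1+tD^2)^{-q-1}\le C\chi_{\kappa\Lambda}(D)+C\kappa^{-2}(1+tD^2)^{-q}.
\]
Taking diagonals at $x$ and using Lemma~\ref{lem:sobolev}, we find
\[
\tau\,K_t^\natural(z)\,\tau^*\le C\kappa^qT_x(\kappa\Lambda)+C\kappa^{-2}.
\]
For large $\Lambda$, Theorem~\ref{thm:heat} bounds the quadratic form of the left-hand side from below by a fixed positive constant on the subspace $\tau\chi_\Lambda(S_z)E_z$. Fix $\kappa$ large. We obtain $\delta>0$, independent of $x$, $z$ and $\Lambda$, such that
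\begin{equation}\label{eq:lower}
T_x(\kappa\Lambda)\ge\delta\quad\text{on a subspace of dimension }N_{S_z}(\Lambda).
\end{equation}
Taking the trace and integrating over $x$ gives $\delta\operatorname{vol}(M)N_{S_z}(\Lambda)\le(\kappa\Lambda)^{-q}N_D(\kappa\Lambda)$. This is the first inequality in \eqref{eq:count}.

Next, $T_x(\kappa\Lambda)\le CK^\natural_{t/\kappa^2}(x)$. So \eqref{eq:lower} and Theorem~\ref{thm:heat} bound $e^{-tS_x^2/\kappa^2}$ from below by a fixed positive constant on the same subspace. By the min--max principle,
\begin{equation}\label{eq:harnack}
N_{S_z}(\Lambda)\le N_{S_x}(C\Lambda)\qquad(x,z\in M,\ \Lambda\ge\Lambda_0).
\end{equation}

Let $(\xi_i)$ be an orthonormal basis of $\chi_\Lambda(D)H$, so that $\|S\xi_i\|\le C\Lambda$. Split $\ev_z\xi_i$ with the projection $\chi_{\kappa\Lambda}(S_z)$ and use $\|T_z(\Lambda)\|\le C$:
\[
\sum_i|\ev_z\xi_i|^2\le C\Lambda^qN_{S_z}(\kappa\Lambda)+(\kappa\Lambda)^{-2}\sum_i|\ev_zS\xi_i|^2 .
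\]
Integrating over $z$ gives
\[
N_D(\Lambda)\le C\Lambda^q\sup_zN_{S_z}(\kappa\Lambda)+C\kappa^{-2}N_D(\Lambda).
\]
For large $\kappa$ the last term can be absorbed, and \eqref{eq:harnack} gives the second inequality in \eqref{eq:count}.

An operator $T$ is $r$-summable if and only if $\int_1^\infty N_T(\Lambda)\Lambda^{-r-1}d\Lambda<\infty$. Hence (1) and (2) are equivalent, and clearly (3) implies (2). Let $\mu_j(z)$ be the decreasingly ordered eigenvalues of $(1+S_z^2)^{-1/2}$. They are continuous in $z$, and $\mu_j(z)\le C\mu_j(x)$ by \eqref{eq:harnack}. Under (2), the series $\sum_j\mu_j(z)^p$ therefore converges uniformly, which proves (3).
\end{proof}

\subsection{Zeta functions}

Suppose now that $S$ is $p$-summable. For $k\ge p/2$ and $0<t\le1$ we have $\tr(1+tS_x^2)^{-k}\le Ct^{-p/2}$. Consequently the remainders in Theorem~\ref{thm:heat} are $O(t^{n-p/2})$ in trace norm. Likewise, for $Y$ of weight at most $m$ and $V\in\cV_m$,
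\begin{equation}\label{eq:tracenorm}
\|Y^\natural_t\|_1+\|V_xe^{-tS_x^2}\|_1\le C_\epsilon\,t^{-(m+p)/2-\epsilon},
\end{equation}
uniformly in $x$.

The operator $Ve^{-tS^2/2}$ and its formal adjoint preserve $\cE$ and are bounded on the fibers, uniformly in $x$. Thus it is adjointable on $E$, and $Ve^{-tS^2}\in\cL^1(E)$. For $P\in\cD_m$ and $V\in\cV_m$ we define
\begin{align*}
Z_D(P,z)&=\int_0^\infty t^{z/2-1}e^{-t}\tr(Pe^{-tD^2})\,dt=\Gamma(z/2)\tr P(1+D^2)^{-z/2},\\
Z_S(V,z)&=\int_0^\infty t^{z/2-1}e^{-t}\tr(Ve^{-tS^2})\,dt=\Gamma(z/2)\tr V(1+S^2)^{-z/2}.
\end{align*}
The first is holomorphic for $\operatorname{Re}z>m+p+q$. The second is holomorphic for $\operatorname{Re}z>m+p$, with values in the Banach space $C(M)$. We keep the factor $\Gamma(z/2)$ because it makes the poles correspond exactly.

\begin{definition}
Let $\Sigma\subset\C$ be closed and discrete, with $\Sigma-1\subset\Sigma$. We say that $D$ has \emph{dimension spectrum in $\Sigma$} if, for all $m$ and $P\in\cD_m$, the function $Z_D(P,\cdot)$ extends meromorphically to $\C$ with poles in $\Sigma+m$. We say the same of $S$ if this holds for the $C(M)$-valued functions $Z_S(V,\cdot)$ with $V\in\cV_m$.
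\end{definition}

A priori, the traces of $D$ determine those of $S$ only as distributions on $M$. The following lemma, of Hartogs type, shows that nothing is lost.

\begin{lemma}\label{lem:hartogs}
Let $\Omega\subset\C$ be open and connected, and let $F$ be a holomorphic function with values in $C^\infty(M)$ on a disc in $\Omega$. If $\int_MfF$ extends holomorphically to $\Omega$ for every $f\in C^\infty(M)$, then so does $F$. If all these scalar functions are meromorphic at an isolated point of $\C\setminus\Omega$, then so is $F$.
\end{lemma}

\begin{proof}
Let $F_n$ be the Taylor coefficients at a point $z_0$ near which $F$ is holomorphic, and let $\|\cdot\|_{W^k}$ denote the $L^2$ Sobolev norms on $M$. There is $r>0$ such that $\|F_n\|_{W^k}\le C_kr^{-n}$ for every $k$.

Suppose that the closed disc of radius $r'$ around $z_0$ lies in $\Omega$. Then $r'^{\,n}\int_MfF_n$ is bounded for each $f$. By the Banach--Steinhaus theorem, $r'^{\,n}F_n$ is bounded in some $W^{-l}$. Interpolation gives
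\[
\|F_n\|_{W^j}\le C\,r'^{\,-n(1-\theta)}r^{-n\theta},\qquad\theta=\frac{j+l}{k+l}.
\]
Since $k$ is arbitrary, the Taylor series converges in $C^\infty(M)$ on the open disc of radius $r'$. Hence $F$ continues along every path in $\Omega$. The continuation is single-valued because the scalar functions are.

At an isolated singularity, each $f$ annihilates all but finitely many negative Laurent coefficients. By Baire's theorem, all but finitely many of them vanish.
\end{proof}

\begin{theorem}\label{thm:zeta}
Let $D$ be a regular product and let $S$ be $p$-summable.
\begin{enumerate}
\item For $P\in\cD_m$ and $n\geq0$ there are finitely many $V_j\in\cV_{m+2j}$ such that
\[
Z_D(P,z)-(4\pi)^{-q/2}\sum_j\int_MZ_S(V_j,z-q+2j)
\]
extends holomorphically to $\operatorname{Re}z>-n$.
\item For $a\in\cV_0$, in particular for $a\in\cA$, the function
\[
Z_D(a,z)-(4\pi)^{-q/2}\int_MZ_S(a,z-q)
\]
extends holomorphically to $\operatorname{Re}z>p+q-1$.
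\item The cycle $S$ has dimension spectrum in $\Sigma$ if and only if $D$ has dimension spectrum in $\Sigma+q$. The same holds with any prescribed bound on the orders of the poles.
\end{enumerate}
\end{theorem}

\begin{proof}
Expanding in eigenvectors of $D$ gives
\[
\tr(PK_t)=(4\pi t)^{-q/2}\int_M\tr(PK)_t^\natural .
\]
Insert Theorem~\ref{thm:heat}(2), with $V=\sum_jt^jV_j$ and a remainder of sufficiently high order, and take Mellin transforms. The range $t\ge1$ contributes entire functions. This proves (1). For $P=a$ we may take $V\in a+\cQ_{-1}$, and (2) follows from \eqref{eq:tracenorm}.

If $S$ has dimension spectrum in $\Sigma$, then all terms of the sum in (1) have their poles in $\Sigma+q+m$. This is one half of (3).

For the converse, let $V\in\cV_m$ and consider the function on $M$ given by
\[
F(V,z)=\int_0^1t^{z/2-1}e^{-t}\tr(VK)_t^\natural\,dt .
\]
We claim that it is holomorphic with values in $C^\infty(M)$ on the half-plane $\operatorname{Re}z>m+p$.

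Let $Y$ be smoothing. As $D$ is finitely summable, the expansion of $\tr Y^\natural$ in inner products of eigenvectors of $D$ converges in $C^\infty(M)$. Differentiating term by term and using $\nabla_X^*=-\nabla_X-\dvg X$, we get
\[
X\tr Y^\natural=\tr[\nabla_X,Y]^\natural-(\dvg X)\tr Y^\natural .
\]
If $P\in\cP_m$, then Lemma~\ref{lem:orders} and \eqref{eq:taylor} show that $[\nabla_X,PK]$ lies in $\cP_mK$, up to a remainder of arbitrarily low weight. So all iterated commutators of $VK$ with covariant derivatives have weight at most $m$. By \eqref{eq:tracenorm}, every derivative of $\tr(VK)^\natural_t$ is $O(t^{-(m+p)/2-\epsilon})$. This proves the claim.

For $f\in C^\infty(M)$, the difference
\[
\int_MfF(V,z)-(4\pi)^{q/2}Z_D(fV,z+q)
\]
is entire. If $D$ has dimension spectrum in $\Sigma+q$, then Lemma~\ref{lem:hartogs} continues $F(V,\cdot)$ meromorphically to $\C$, with poles in $\Sigma+m$. A bound on the orders of the scalar poles passes to $F$.

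Finally, apply Theorem~\ref{thm:heat}(1), with $V'=\sum_jt^jV_j'$ and $V_j'\in\cV_{m+2j}$. It shows that
\[
Z_S(V,z)-\sum_jF(V_j',z+2j)
\]
is holomorphic with values in $C(M)$ on an arbitrarily large right half-plane. Each term of the sum has its poles in $\Sigma+m$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:fubini}
Let $d>0$ and $a\in\cA$, and let $S$ be $p$-summable for all $p>d$. Suppose that $Z_S(a,\cdot)$ extends meromorphically near $d$, with at most a simple pole there. Then $Z_D(a,\cdot)$ does so near $d+q$, and
\[
\res_{z=d+q}\tr a(1+D^2)^{-z/2}=\frac{\Gamma(d/2)}{(4\pi)^{q/2}\,\Gamma((d+q)/2)}\int_M\res_{z=d}\tr a(1+S^2)^{-z/2}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:zeta}(2) with $d<p<d+1$.
\end{proof}

\begin{remark}
Suppose that $S$ is finitely summable and has a dimension spectrum with poles of bounded order. Theorems~\ref{thm:count} and~\ref{thm:zeta} then supply the summability and continuation hypotheses of the local index formula \cite{CM} for $D$. By Theorem~\ref{thm:zeta}(1), each term of its residue cocycle is an integral over $M$ of Laurent coefficients of fiberwise zeta functions.
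\end{remark}

\section{Other bases and examples}

\subsection{An arbitrary base}

One half of Theorem~\ref{thm:count} needs neither a manifold nor commutativity, provided that a suitable frame is available. Let $(E,S)$ be an $A$--$B$ cycle and let $(B,H_0,T)$ be a spectral triple. A frame $\fram$ of $E$ defines an isometry
\[
v\colon E\otimes_BH_0\to\ell^2\otimes H_0,\qquad v(\xi\otimes h)=(\langle\fram_i,\xi\rangle h)_i .
\]
We call $S$ \emph{$p$-summable in $\fram$} if $\sum_i\langle\fram_i,(1+S^2)^{-p/2}\fram_i\rangle$ converges in $B$. For commutative $B$ this is $p$-summability, whatever the frame.

\begin{theorem}\label{thm:general}
Let $S$ be $p$-summable in $\fram$, and let $D$ be a self-adjoint operator on $E\otimes_BH_0$ with
\begin{equation}\label{eq:domain}
\dom D\subset\dom(S\otimes1),\qquad v\dom D\subset\dom(1\otimes T).
\end{equation}
Then $N_D(\Lambda)\le C\Lambda^pN_T(C\Lambda)$ for $\Lambda\ge1$. In particular, if $T$ is $q$-summable, then $D$ is $(p+q)$-summable.
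\end{theorem}

\begin{proof}
By the closed graph theorem, each unit vector $\xi\in\chi_\Lambda(D)(E\otimes_BH_0)$ satisfies
\[
\|(S\otimes1)\xi\|+\|(1\otimes T)v\xi\|\le C\Lambda .
\]
Put $g=(1+(\kappa\Lambda)^{-2}S^2)^{-p/4}$ and $Q=\chi_{\kappa\Lambda}(T)$. Both $(1-g\otimes1)\xi$ and $(1-1\otimes Q)v\xi$ have norm at most $C/\kappa$. Hence, for a fixed large $\kappa$, the operator $Y=(1\otimes Q)v(g\otimes1)$ satisfies $\|Y\xi\|\ge\frac12$ for all these $\xi$. It follows that
\begin{align*}
N_D(\Lambda)\le4\tr YY^*&=4\sum_i\tr\bigl(Q\langle\fram_i,g^2\fram_i\rangle Q\bigr)\\
&\le4N_T(\kappa\Lambda)(\kappa\Lambda)^p\,\Bigl\|\sum_i\langle\fram_i,(1+S^2)^{-p/2}\fram_i\rangle\Bigr\| .
\end{align*}
The last assertion follows by integrating against $\Lambda^{-p-q-1}d\Lambda$.
\end{proof}

\begin{remark}
In the construction of Kaad and Lesch \cite{KL}, the operator $1\otimes_\nabla T$ is a bounded perturbation of $v^*(1\otimes T)v$ for a suitable frame, and the domain of the product is the intersection of the domains of its two summands. So \eqref{eq:domain} holds, after the usual doubling in the odd--odd case. For commutative $B$, summability is therefore additive for all their products, with no further condition on the base.
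\end{remark}

\subsection{Failure of additivity}

Neither regularity nor the condition \eqref{eq:domain} can simply be dropped. The obstruction comes from the zero modes that a large curvature creates through the index theorem.

\begin{theorem}\label{thm:counter}
There is an even cycle $(E,S)$ over $C(S^2)$ that is $p$-summable for all $p>1$ and has a connection commuting with $S$ and $\cA$, with the following properties. The tensor sum with the Dirac operator of $S^2$ is a spectral triple that represents the Kasparov product. Its class contains no Fredholm module that is finitely summable over $\cA$.
\end{theorem}

\begin{proof}
Let $A$ be the algebra of convergent sequences. Let $\cA$ be the Banach subalgebra with norm $\|a\|+\sup_kk|a_k-a_\infty|$. For $k\ge1$ choose a Hermitian line bundle $L_k$ of degree $2^k$ with a unitary connection. On $E=\bigoplus_k\Gamma(L_k\oplus L_k)$ put
\[
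S=\bigoplus_k\begin{pmatrix}0&k\\k&0\end{pmatrix},\qquad
a=\bigoplus_k\begin{pmatrix}a_k&0\\0&a_\infty\end{pmatrix},
\]
with the evident grading. The commutators $[S,a]$ are bounded for $a\in\cA$. The function $\tr(1+S_x^2)^{-p/2}$ is constant, and finite for $p>1$.

The tensor sum $D$ satisfies $D^2=\bigoplus_k(k^2+D_{L_k}^2)\otimes1_{\C^2}$, where $D_{L_k}$ is the twisted Dirac operator. So it has compact resolvent. Its two summands anticommute, and it represents the product by \cite[Theorem 13]{Ku}. Its pairing with the projection $\delta_k\in\cA$ is the index of $D_{L_k}$, which has absolute value $2^k$.

Suppose that the same class contains a Fredholm module with $F=F^*$, $F^2=1$ and $[F,a]\in\cL^{2m}$ for all $a\in\cA$. By the closed graph theorem, $\|[F,a]\|_{2m}\le C\|a\|_{\cA}$. The index pairing with a projection $e$ is $\pm\tr(\gamma e[F,e]^{2m})$, where $\gamma$ is the grading \cite[Chapter IV]{Co1}. Thus
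\[
2^k\le\|[F,\delta_k]\|_{2m}^{2m}\le Ck^{2m}
\]
for all $k$, which is impossible.
\end{proof}

\begin{remark}
If $L_k$ has degree $k^m$ and constant curvature instead, the curvature has order $m$ with respect to $S$. The zero modes give $N_D(\Lambda)\ge c\Lambda^{m+1}$, so additivity fails for these tensor sums as soon as $m>2$.
\end{remark}

\subsection{A criterion for regularity}

Regularity of the product can be checked with a family version of Higson's algebras of differential operators \cite{Hi2}. We return to the data of Section~\ref{sec:setup}, and write
\[
|\xi|_m=\sum_{i+j\le m}\ \sum_{\alpha_1,\dots,\alpha_j}\|S^i\nabla_{\alpha_1}\cdots\nabla_{\alpha_j}\xi\| .
\]

\begin{proposition}\label{prop:criterion}
Suppose that $\cE$ is complete for the norms $|\cdot|_m$, and contains an orthonormal basis of $H$ consisting of eigenvectors of $D$ whose eigenvalues tend to infinity in absolute value. Suppose also that there is a filtered $*$-algebra $\cF_0\subset\cF_1\subset\cdots$ of $C^\infty(M)$-linear operators on $\cE$ such that:
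\begin{enumerate}
\item $\cF_0$ contains $\cA$, $[S,\cA]$, $R$ and all $c(X)$, and $\cF_1$ contains $S$ and the curvature operators of $\nabla$;
\item $[\nabla_X,\cF_k]\subset\cF_k$ and $[S^2,\cF_k]\subset\cF_{k+1}$;
\item each $V\in\cF_k$ satisfies $\|V\xi\|\le C\|(1+S^2)^{k/2}\xi\|$.
\end{enumerate}
Then $D$ is a regular product.
\end{proposition}

\begin{proof}
Let $\cG_m$ be spanned by the operators $V\nabla_{Y_1}\cdots\nabla_{Y_j}$ with $V\in\cF_{m-j}$. These spaces form a filtered $*$-algebra, and each element of $\cG_m$ is bounded by $|\cdot|_m$. Squaring $D$ gives
\[
D^2\in S^2+\sum_\alpha\nabla_\alpha^*\nabla_\alpha+\cG_1 .
\]
It follows that $[D^2,\cG_m]\subset\cG_{m+1}$, and that $|\eta|_1^2\le C\langle\eta,(1+D^2)\eta\rangle$.

Apply this inequality to $\eta=P\xi$, where $P$ is one of the monomials in the definition of $|\cdot|_m$ and $m\geq1$. Commute $D^2$ past $P$, and move one factor of $P$ to the other side of the inner product. This gives
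\[
|\xi|_{m+1}^2\le C|\xi|_{m+1}\bigl(|D^2\xi|_{m-1}+|\xi|_m\bigr).
\]
By induction, $|\xi|_m\le C\|\xi\|_m$. Expanding in eigenvectors and using completeness, we get $H^\infty=\cE$. Since $D^k\cG_m\subset\cG_{m+k}$, duality and interpolation give $\cG_m\subset\op^m$. Hence $\cG_0\subset\OP^0$, and $\cG_0$ contains all the operators listed in Definition~\ref{def:regular}.
\end{proof}

\subsubsection{Example: classical and noncommutative fibrations}

For a Riemannian submersion of closed spin$^c$ manifolds, the Dirac operator of the total space is a tensor sum up to a smooth endomorphism $R$ \cite{KvS}. It is a regular product by elliptic theory, and Theorem~\ref{thm:count} recovers the summability result for submersions in \cite[Section 4.3]{SvS}.

For noncommutative fibers, let a compact Lie group $G$ act unitarily on a regular spectral triple $(\cA_0,H_0,S_0)$, commuting with $S_0$. Assume that the generators of the action are $S_0$-bounded, and that the elements of $\cA_0$ are $G$-smooth in the Fr\'echet space $\OP^0$ of $S_0$, together with their commutators with $S_0$. A principal $G$-bundle with connection over $M$ then defines a family of copies of this triple. Its curvature acts through the generators, so it has order one.

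Let $\cF_k$ consist of the smooth sections of the associated bundle of $G$-smooth elements of $\OP^k$, tensored with the endomorphisms of the spinor bundle. The eigenspaces of $|S_0|$ form parallel subbundles of finite rank, on which $D$ is elliptic. So Proposition~\ref{prop:criterion} applies.

\subsubsection{Example: moving poles}\label{sec:moving}

Let $M$ be the circle and let $\beta\colon M\to(0,1)$ be smooth and nonconstant. On $C(M,\ell^2)$, with $\cA=\C$ and the trivial connection, let $S_x$ be diagonal with eigenvalues $n+n^{\beta(x)}$ for $n\ge1$. Let $\cF_k$ consist of the diagonal operators, with matrix coefficients in the spinor factor, all of whose $x$-derivatives are $O(n^k)$. Proposition~\ref{prop:criterion} shows that the product is regular. By Theorem~\ref{thm:count} it is $r$-summable exactly when $r>2$.

The expansion
\[
(n+n^\beta)^{-z}=n^{-z}-z\,n^{-z+\beta-1}+\cdots
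\]
shows that the zeta function of each fiber is meromorphic on $\C$, with a pole at $z=\beta(x)$. These poles fill an interval, so $Z_S(1,\cdot)$ is not meromorphic as a $C(M)$-valued function. By Theorem~\ref{thm:zeta}, the product has no discrete dimension spectrum. Thus summability of a regular product is decided by a single fiber, whereas meromorphic continuation depends on the family as a whole.

\end{document}
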